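\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal disks bounded by $n$ straight lines]{Minimal disks bounded by $n$ straight lines in Euclidean space and the classification for three lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n\geqslant3$ lines in generic position bound an immersed area-minimizing disk with $n$ helicoidal ends of angles less than $\pi$, whatever their distances, provided that their directions satisfy, exactly or nearly, a condition of Jenkins--Serrin type. Three lines always satisfy this condition. For three lines and arbitrary angles, we show that Riemann's hypergeometric formulas give all the minimal disks, which answers a question of Daniel, and we determine the angles for which a disk exists for almost all distances.
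\end{abstract}

\subjclass{Primary: 53A10. Secondary: 49Q05}
\keywords{Minimal surfaces, helicoidal ends, Plateau problem, spinor representation}
\maketitle

\section{Introduction}

This paper is about minimal disks in $\R^3$ whose boundary is a finite union of complete straight lines, with a helicoidal end between each line and the next. For two lines, a piece of helicoid is a solution. Riemann \cite{riemann} proposed formulas for three lines, and Daniel \cite{daniel} made them rigorous. Given three lines in generic position, with signed distances $A,B,C$, and given the angles $\pi\alpha,\pi\beta,\pi\gamma$ of the ends, Daniel proved that there are at most four disks. He also proved that each real solution of
\begin{equation}\label{system}
\left\{\begin{array}{ccc}
p^2-\alpha^2(p+q+r)^2&=&\varepsilon\frac{A\alpha}{2\pi}\\[2pt]
q^2-\beta^2(p+q+r)^2&=&\varepsilon\frac{B\beta}{2\pi}\\[2pt]
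r^2-\gamma^2(p+q+r)^2&=&\varepsilon\frac{C\gamma}{2\pi}
\end{array}\right.
\end{equation}
yields a disk, possibly with a singular point; here $\varepsilon=\pm1$ depends on the directions and on the angles. He deduced the existence of such a disk for angles less than $\pi$, and he left open whether every disk comes from \eqref{system}.

Our first aim is to extend the existence theorem to any number of lines. We introduce a family of inequalities between the angles formed by the directions (definition \ref{defJS}). We prove that if the directions of $n$ lines in generic position satisfy these inequalities, or are close to directions that do, then the lines bound a minimal disk with $n$ helicoidal ends of angles less than $\pi$ (theorem \ref{main}). Nothing is assumed on the positions of the lines except that they are disjoint. The disk has no singular point, even on its boundary, and it minimizes area. The admissible directions form a nonempty open set for every $n$. For $n=3$ there is no restriction, so we recover Daniel's existence theorem with these two additional properties. For $n\geqslant4$ we do not know how far the hypothesis can be weakened.

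We know of no earlier existence theorem for four or more prescribed skew lines. The closest results are those of Jenkins and Serrin \cite{js}, whose graphs are bounded by parallel lines and whose conditions are the model for ours, and of Desideri \cite{desideri}. Following Garnier, she proved that a generic polygon with at most one vertex at infinity bounds an immersed minimal disk, with a helicoidal end at that vertex.

Our proof does not use Fuchsian equations. We minimize a renormalized Dirichlet integral with respect to the conformal structure and to the sizes of the ends. The idea of letting the boundary values move freely on straight lines, which makes the problem linear for a fixed conformal structure, comes from the work of Marx and Shiffman on compact polygons (see \cite{heinz}). The main new step is a positivity estimate that is uniform in the conformal structure (proposition \ref{positivity}). Branch points are excluded by the cut-and-paste method of Osserman \cite{osserman}, adapted to the boundary as by Gulliver and Lesley \cite{gl}.

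In the last section we return to three lines, with arbitrary angles. We prove that the immersed disks correspond bijectively to the real solutions of \eqref{system} with $p+q+r\neq0$, up to sign (theorem \ref{classification}). This answers Daniel's question. The result is close in spirit to the theorem of Eremenko and Tarasov \cite{et} on Fuchsian equations with three non-apparent singularities, but our proof is a direct count of dimensions. We then show that a disk exists for almost all distances if and only if
\begin{equation}\label{Pi}
\Pi=\prod_{\pm,\pm}\left(1-(\alpha\pm\beta\pm\gamma)^2\right)
\end{equation}
is negative. For angles less than $\pi$ we obtain the exact number of disks when $A,B,C$ have the same sign (theorem \ref{count}). It also follows that any three lines in generic position bound infinitely many minimal disks (corollary \ref{infinite}).

\section{Preliminaries}

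We denote by $H$ the closed disk $\{\im z\geqslant0\}\cup\{\infty\}$ and by $d$ the distance on the unit sphere. We fix $n\geqslant3$, and indices are taken modulo $n$. If $t=(t_1,\dots,t_n)$ are distinct points of $\partial H$ in positive cyclic order, we set $\Sigma_t=H\setminus\{t_1,\dots,t_n\}$, and $I_j$ is the open arc from $t_{j-1}$ to $t_j$. We write $\Dir(x;\Omega)=\frac12\int_\Omega|\nabla x|^2$. Statements of \cite{daniel} are numbered as in the arXiv version of July 2003.

\subsection{Helicoidal ends}

Let $D_1,\dots,D_n$ be lines oriented by unit vectors $u_1,\dots,u_n$. We say that $u=(u_1,\dots,u_n)$ is generic if any three of the $u_j$ are linearly independent. The lines are in generic position if moreover they are pairwise disjoint. We define $\alpha_j\in(0,1)$ by
$$\pi\alpha_j=d(u_j,-u_{j+1}).$$
The \emph{adapted coordinates} of the $j$-th end identify $\R^3$ with $\C\times\R$, by a direct isometry, so that
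$$u_{j+1}=(-1,0),\quad D_{j+1}=\R\times\{0\},$$
$$u_j=(e^{i\pi\alpha_j},0),\quad D_j=e^{i\pi\alpha_j}\R\times\{-A_j\}.$$
Thus $|A_j|$ is the distance between $D_j$ and $D_{j+1}$. In these coordinates we write a map as $x=(h,x_3)$. The Weierstrass data $(g,\omega)$ of a minimal immersion satisfy $\rmd h=\bar\omega-g^2\omega$ and $\rmd x_3=\re(2g\omega)$.

We use definition 4 of \cite{daniel}. A conformal minimal immersion $x:\Sigma_t\to\R^3$ is \emph{bounded by the lines with helicoidal ends} if, for every $j$:
\begin{enumerate}
\item[1.] $x(I_j)\subset D_j$, and $\langle x,u_j\rangle$ goes from $-\infty$ to $+\infty$ along $I_j$;
\item[2.] $x$ is complete at $t_j$, its Gauss map has a limit at $t_j$, and $x_3$ is bounded near $t_j$ in the adapted coordinates.
\end{enumerate}
Let $z$ be a local coordinate at $t_j$, real on the boundary. By lemma 7 of \cite{daniel} and its proof, there are then $\alpha\in\alpha_j+2\Z$ and $\rho\in\R^*$ such that
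\begin{equation}\label{asymptotics}
g\sim i\rho z^\alpha,\qquad 2g\omega\sim i\frac{A_j}{\pi}\frac{\rmd z}{z}.
\end{equation}
The end is said to have parameters $(A_j,\alpha)$ and angle $\pi\alpha$. Its angle is less than $\pi$ in absolute value exactly when $\alpha=\alpha_j$.

\subsection{A condition on the directions}

For a nonempty set of indices $S=\{j_1<\dots<j_k\}$, with $j_{k+1}=j_1$, we set
$$\eta_S(u)=\sum_{l=1}^k\Big(d(u_{j_l},-u_{j_l+1})-d(-u_{j_l+1},u_{j_{l+1}})\Big),$$
and $\eta(u)=\max_S\eta_S(u)$. Since $\eta_S=0$ when $k=1$, the continuous function $\eta$ is nonnegative.

\begin{defn}\label{defJS}
We say that $u$ satisfies the Jenkins--Serrin condition if $\eta(u)=0$.
\end{defn}

In other words, consider the spherical polygon with successive vertices $u_{j_1},-u_{j_1+1},u_{j_2},-u_{j_2+1},\dots$. The sides that correspond to ends must make up at most half of its perimeter.

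\begin{lemma}\label{examples}
The condition always holds for $n=3$. For $n=4$ it is equivalent to $\alpha_1+\alpha_3=\alpha_2+\alpha_4$. For every $n\geqslant3$ it holds for some generic $u$.
\end{lemma}

\begin{proof}
Assume that $S$ contains $j$ and $j+1$, and let $l$ be the next element of $S$ in cyclic order. The triangle inequality gives
$$d(-u_{j+1},u_l)\leqslant\pi-\pi\alpha_{j+1}+d(-u_{j+2},u_l),$$
that is, $\eta_S\leqslant\eta_{S\setminus\{j+1\}}$. So only the sets without two consecutive indices matter. For $n=3$ these are singletons. For $n=4$ there remain $\eta_{\{1,3\}}=-\eta_{\{2,4\}}=\pi(\alpha_1+\alpha_3-\alpha_2-\alpha_4)$.

The condition clearly holds if each $\pi\alpha_j$ equals the least distance between two of the $2n$ points $\pm u_l$. For small $\epsilon>0$ this is the case for
$$u_j=(-1)^j(e^{2i\pi j/n}\sin\epsilon,\cos\epsilon)\quad\text{if $n$ is even},$$
$$u_j=((-1)^je^{i\pi j/n}\cos\epsilon,\sin\epsilon)\quad\text{if $n$ is odd}.$$
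These directions are distinct generators of a circular cone, so they are generic.
\end{proof}

\section{Minimal disks bounded by $n$ lines}

In this section $u$ is generic. The letter $C$ denotes constants that may depend on the lines, but not on $t$ nor on the parameters $c_j$ below. The lines are not assumed disjoint before section \ref{secmin}.

\subsection{The renormalized energy}

Let $z_j$ be the automorphism of $H$ sending $t_{j-1},t_j,t_{j+1}$ to $-1,0,1$, and let $U_j=\{0<|z_j|\leqslant\frac14\}$. We have $z_{j+1}=(z_j-1)/(1+bz_j)$ with $b=1-2/z_j(t_{j+2})\in[-1,3]$, so $z_{j+1}\leqslant-\frac37$ when $z_j\in[0,\frac14]$. Hence the half-disks $U_j$ have disjoint diameters, and they are pairwise disjoint. We set $\Omega=\Sigma_t\setminus\bigcup U_j$.

We identify $U_j$ with a half-strip by
$$z_j=\tfrac14e^{-s+i\theta},\qquad s\geqslant0,\quad0\leqslant\theta\leqslant\pi,$$
and we write $\zeta=s+i\theta$ and $\gamma_j=\{s=0\}$. The side $\theta=0$ lies in $I_{j+1}$ and the side $\theta=\pi$ in $I_j$. For $c\in[0,\infty)^n$ we define on $U_j$, in the adapted coordinates,
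$$e_j=(e^{i\alpha_j\theta},0),\qquad m_j=\Big(c_je^{\alpha_j\zeta},-\frac{A_j\theta}{\pi}\Big).$$

Let $\cA(t,c)$ be the set of maps $x\in H^1_{\rm loc}(\Sigma_t,\R^3)$ such that $x(I_j)\subset D_j$ and $v_j=x-m_j$ has finite Dirichlet integral on $U_j$, for all $j$. On this set we define
$$F(x)=\Dir(x;\Omega)+\sum_j\Big(\Dir(v_j;U_j)-\alpha_jc_j\int_{\gamma_j}\langle v_j,e_j\rangle\rmd\theta-\frac{\pi\alpha_j}2c_j^2\Big).$$
When all the $c_j$ are positive, the \emph{renormalized energy} is
$$E(x)=F(x)-\sum_jw_j\ln c_j,\qquad w_j=\frac{A_j^2}{2\pi\alpha_j}.$$

\begin{lemma}\label{linear}
The functional $F$ has a unique minimizer on $\cA(t,c)$. It is harmonic, and it extends harmonically across $I_j$ by the half-turn about $D_j$. With $\kappa=\min_j\min(\alpha_j,1-\alpha_j)$, it satisfies
\begin{equation}\label{decay}
|v_j|+|\nabla v_j|\leqslant C\Dir(v_j;U_j)^{1/2}e^{-\kappa s}\quad\text{for }s\geqslant1.
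\end{equation}
\end{lemma}

\begin{proof}
The set $\cA(t,c)$ is an affine space over the space $V$ of maps $\phi$ with finite Dirichlet integral such that $\phi(I_j)\subset\R u_j$. Since $\R u_j\cap\R u_{j+1}=\{0\}$, the Poincar\'e inequality holds on each segment $\{s=\text{const}\}$. Thus, for $\phi\in V$ and likewise for $\phi=v_j$,
\begin{equation}\label{poincare}
\int_{U_j}|\phi|^2\rmd s\,\rmd\theta+\int_{\gamma_j}|\phi|^2\rmd\theta\leqslant C\Dir(\phi;U_j).
\end{equation}
Hence $V$ is a Hilbert space for the Dirichlet norm, and $F(x+\phi)$ is the sum of $\Dir(\phi;\Sigma_t)$ and a continuous affine function of $\phi$. This gives existence and uniqueness.

The map $m_j$ is harmonic, and on the two sides of $U_j$ the vector $\partial_\theta m_j$ is orthogonal to the corresponding line. So for $\phi\in V$ with compact support we have $\int_{U_j}\nabla m_j\cdot\nabla\phi=-\alpha_jc_j\int_{\gamma_j}\langle\phi,e_j\rangle\rmd\theta$, and the Euler equation reads $\int\nabla x\cdot\nabla\phi=0$. Therefore $x$ is harmonic and $\langle x,u_j\rangle$ satisfies the Neumann condition on $I_j$, which gives the reflection.

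Finally, separating variables, $v_j$ is a series with real coefficients in the orthogonal modes $(e^{-|\alpha_j+k|s+i(\alpha_j+k)\theta},0)$, $k\in\Z$, and $(0,e^{-ks}\sin k\theta)$, $k\geqslant1$. This gives \eqref{decay}.
\end{proof}

The next lemma shows that $E$ does not depend on the coordinates $z_j$. For large $R$, let $\Sigma^R$ be obtained from $\Sigma_t$ by removing from each $U_j$ the unbounded component of $\{|h|>R\}$.

\begin{lemma}\label{limit}
Assume that all the $c_j$ are positive, that $x\in\cA(t,c)$ is smooth, and that $v_j$ and $\nabla v_j$ decay exponentially in $s$. Then
$$E(x)=\lim_{R\to\infty}\Big(\Dir(x;\Sigma^R)-\sum_j\Big(\frac{\pi\alpha_j}2R^2+w_j\ln R\Big)\Big).$$
\end{lemma}

\begin{proof}
We work on one end and omit the index $j$. Write $v=(\psi,v_3)$ and $U^R=U\cap\Sigma^R$. The curve $|h|=R$ is a graph $s=\alpha^{-1}\ln(R/c)+o(1)$. Since $h-\psi$ is holomorphic in $\zeta$,
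$$\tfrac12|\nabla h|^2-\Jac h=2|h_{\bar\zeta}|^2=\tfrac12|\nabla\psi|^2-\Jac\psi.$$
The sides $\theta=0,\pi$ are mapped by $h$ and $\psi$ into lines through $0$, so Stokes' formula gives
$$\int_{U^R}\Jac h=\frac{\pi\alpha}2R^2-\frac12\int_\gamma\im(\bar hh_\theta)\rmd\theta,\quad
\int_U\Jac\psi=-\frac12\int_\gamma\im(\bar\psi\psi_\theta)\rmd\theta.$$
An integration by parts gives
$$\int_\gamma\im(\bar hh_\theta-\bar\psi\psi_\theta)\rmd\theta=\pi\alpha c^2+2\alpha c\int_\gamma\langle v,e\rangle\rmd\theta.$$
Finally $\int_U\partial_\theta v_3=0$, so $\Dir(x_3;U^R)=w\ln(R/c)+\Dir(v_3;U)+o(1)$. Adding these terms proves the lemma.
\end{proof}

\subsection{Concurrent lines}

Let $q_t(c)$ be the minimum of $F$ on $\cA(t,c)$ for the lines $\R u_1,\dots,\R u_n$. For these lines $A_j=w_j=0$.

\begin{prop}\label{positivity}
Let $u^0$ be generic with $\eta(u^0)=0$. There exist $\delta>0$ and a neighbourhood $\cU$ of $u^0$ such that $q_t(c)\geqslant\delta|c|^2$ for all $u\in\cU$, all $t$ and all $c\in(0,\infty)^n$.
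\end{prop}

\begin{proof}
By homogeneity we assume that $\max c_j=1$. Let $\xi$ be the minimizer. All constants are uniform for $u$ near $u^0$.

\emph{Step 1: a bound.} We compare $\xi$ with the map equal to $0$ on $\Omega$ and to $c_j(e^{\alpha_js}-e^{-\alpha_js})e_j$ on $U_j$. With \eqref{poincare} this gives $\Dir(v_j;U_j)\leqslant C$. By \eqref{decay}, $|v_j|\leqslant C$ for $s\geqslant1$. The function $|\xi|^2$ is subharmonic and is even under the reflections across the $I_j$. By the maximum principle, $|\xi|$ is bounded by a constant $C_0$ outside the regions $\{s>1\}$. In particular
\begin{equation}\label{bound}
|\xi|\leqslant C\max(1,|z_1|^{-1},\dots,|z_n|^{-1}).
\end{equation}

\emph{Step 2: slicing by spheres.} Let $\rho>0$ be a regular value of $|\xi|$ and of its restriction to the boundary. Let $L(\rho)$ be the length of the image under $\xi$ of $\{|\xi|=\rho\}$, counted with multiplicity.

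Consider a component $W$ of $\{|\xi|\geqslant\rho\}$ that contains ends, with indices $S=\{j_1<\dots<j_k\}$. The outer boundary of its closure in $H$ passes through $t_{j_1},\dots,t_{j_k}$ in this order. It is made of level arcs and of subarcs of the $I_j$. On each of the latter $\xi/|\xi|$ is constant; it equals $u_j$ just before $t_j$ and $-u_{j+1}$ just after. So $\xi/|\xi|$ maps the part between $t_{j_l}$ and $t_{j_{l+1}}$ to a path from $-u_{j_l+1}$ to $u_{j_{l+1}}$. Hence the level arcs that bound $W$ contribute at least $\rho(\pi\sum_{j\in S}\alpha_j-\eta_S(u))$ to $L(\rho)$.

Each end belongs to exactly one $W$, and $k=1$ when $\rho>C_0$. Therefore
$$L(\rho)\geqslant\rho\Big(\pi\sum_j\alpha_j-n\,\eta(u)\mathbf 1_{\rho\leqslant C_0}\Big).$$

In conformal coordinates $(a,b)$, set
$$J=\Big|\frac{\xi}{|\xi|}\times(\xi_a\times\xi_b)\Big|=\big|\,|\xi|_b\,\xi_a-|\xi|_a\,\xi_b\big|.$$
The coarea formula gives $\int_{|\xi|\leqslant R}J=\int_0^RL(\rho)\rmd\rho$. Moreover $J\leqslant|\xi_a\times\xi_b|\leqslant\frac12|\nabla\xi|^2$, and $J=\frac12|\nabla\xi|^2$ only where $\xi$ is conformal and $\langle\xi,\xi_a\times\xi_b\rangle=0$. Since $\{|\xi|\leqslant R\}\subset\Sigma^R$, lemma \ref{limit} yields
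\begin{equation}\label{excess}
q_t(c)\geqslant\int_{\Sigma_t}\Big(\frac12|\nabla\xi|^2-J\Big)-\frac n2C_0^2\,\eta(u).
\end{equation}

\emph{Step 3: compactness.} If the proposition fails, there is a sequence of data with $u\to u^0$, $\max c_j=1$ and $\limsup q_t(c)\leqslant0$. The integral in \eqref{excess} then tends to $0$. After passing to a subsequence and relabelling cyclically, $c_1=1$.

We use the coordinate $\tau=-1/z_1$, in which $t_1=\infty$ and $-1=t_2<\dots<t_n=1$. We can assume that each $t_j$ converges. For $j\neq1$, the real M\"obius map $1/z_j=a_j/(\tau-t_j)+b_j$ is bounded by $4$ on $U_1$, hence on $\{|\tau|\geqslant4\}$. So $|b_j|\leqslant4$ and $|a_j|\leqslant40$. By \eqref{bound}, the maps $\xi$ are locally uniformly bounded away from the limits of the $t_j$. By reflection, a subsequence converges smoothly there, up to the boundary, to a harmonic map $\xi^\infty$.

On $U_1$ the map $\xi^\infty$ differs from $e^{\alpha_1s}e_1$ by a bounded term. In particular it is not constant. It satisfies $J=\frac12|\nabla\xi^\infty|^2$, so it is a branched minimal surface whose unit normal $N$ satisfies $\langle\xi^\infty,N\rangle=0$. Differentiating, we see that the shape operator vanishes on the tangent vector $\xi^\infty$. Being trace-free, it is zero. Thus $\xi^\infty$ lies in a plane through the origin, which must be spanned by $u_1^0$ and $u_2^0$.

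One of the arcs $I_j$ with $3\leqslant j\leqslant n$ converges to an interval of positive length. This interval is mapped into the intersection of $\R u_j^0$ with that plane, which is $\{0\}$. By conformality $\nabla\xi^\infty$ vanishes on the interval. Hence $\xi^\infty$ is constant, a contradiction.
\end{proof}

\subsection{Existence of a minimizer}\label{secmin}

Until the end of section 3 we assume that $u\in\cU$ and that the lines are pairwise disjoint. In particular $w_j>0$. We normalize $t$ by fixing $t_1,t_2,t_3$, so that $t$ ranges over an open simplex $T$ (a point if $n=3$). Let $y_t$ be the minimizer of $F$ on $\cA(t,0)$, and let $f(t)=F(y_t)\geqslant0$.

\begin{lemma}\label{neck}
We have $|y_t|\leqslant C$, and $f(t)\to\infty$ when $t$ leaves every compact subset of $T$.
\end{lemma}

\begin{proof}
Consider the norm $\|x\|=\max_j|\langle x,u_j\rangle|$. Choose $R_0$ such that $\|x\|\leqslant R_0$ on the common perpendicular segments of consecutive lines, and such that $\|x\|=|\langle x,u_j\rangle|$ whenever $x\in D_j$ and $\|x\|>R_0$. By \eqref{decay}, $y_t$ approaches these segments at the ends.

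If $\sup\|y_t\|>R_0$, the supremum is therefore attained. It is an extremum of some $\langle y_t,u_j\rangle$, at an interior point or at a point of $I_j$. This harmonic function extends evenly across $I_j$, so it is constant. This contradicts its behaviour at the ends. Hence $\|y_t\|\leqslant R_0$.

Now let $t$ converge to a point of $\partial T$. Some maximal block $t_i,\dots,t_{k-1}$, containing between $2$ and $n-2$ points, converges to a single point $t^*$. The arcs $I_i$ and $I_k$ are not adjacent, so each $U_j$ meets at most one of them. Let $\theta_j\in\{0,\pi\}$ be the corresponding side, or either side if there is none.

On $U_j$ we have $y_t=v_j+(0,-A_j\theta/\pi)$. In the second term we replace $\theta$ by $\theta_j+e^{-s}(\theta-\theta_j)$. The resulting map $\tilde y$ still sends $I_i$ into $D_i$ and $I_k$ into $D_k$, and $\Dir(\tilde y;\Sigma_t)\leqslant2f(t)+C$. In a local coordinate at $t^*$, the half-circles of radii between some $\rho_t\to0$ and a fixed $\rho_0$ join $I_i$ to $I_k$. Hence
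$$\Dir(\tilde y;\Sigma_t)\geqslant\frac{\operatorname{dist}(D_i,D_k)^2}{2\pi}\ln\frac{\rho_0}{\rho_t}\longrightarrow\infty.\qedhere$$
\end{proof}

\begin{prop}\label{minimizer}
The energy $E$ attains its infimum on the union of the sets $\cA(t,c)$, for $t\in T$ and $c\in(0,\infty)^n$.
\end{prop}

\begin{proof}
Let $E(t,c)$ be the minimum of $E$ on $\cA(t,c)$. Write $y=y_t$, and $y_j=y-(0,-A_j\theta/\pi)$ on $U_j$. The map $x\mapsto\xi=x-y$ is a bijection from $\cA(t,c)$ onto the corresponding set for the lines $\R u_j$. Expanding, we get $F(x)=f(t)+F(\xi)+P$, where
\begin{multline*}
P=\int_\Omega\nabla y\cdot\nabla\xi+\sum_j\int_{U_j}\nabla y_j\cdot\nabla(\xi-c_je^{\alpha_js}e_j)\\
-\sum_j\alpha_jc_j\int_{\gamma_j}\langle y_j,e_j\rangle\rmd\theta.
\end{multline*}
The map equal to $\xi$ on $\Omega$ and to $\xi-c_j(e^{\alpha_js}-e^{-\alpha_js})e_j$ on $U_j$ belongs to $V$, so it can be used in the Euler equation of $y$. Green's formula gives
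$$\int_{U_j}\nabla y_j\cdot\nabla(e^{-\alpha_js}e_j)=\alpha_j\int_{\gamma_j}\langle y_j,e_j\rangle\rmd\theta,$$
and we obtain $P=-2\sum_j\alpha_jc_j\int_{\gamma_j}\langle y_j,e_j\rangle\rmd\theta$. By lemma \ref{neck}, $|P|\leqslant C|c|$. With proposition \ref{positivity} we get
$$E(t,c)\geqslant f(t)+\delta|c|^2-C|c|-\sum_jw_j\ln c_j.$$
By lemma \ref{neck} again, the sublevel sets of $E(t,c)$ are relatively compact in $T\times(0,\infty)^n$.

It remains to see that $E(t,c)$ is continuous. For $(t',c')$ near $(t,c)$, there is a diffeomorphism of $H$, $C^1$-close to the identity, that matches the coordinates $z_j$ and $z_j'$ on the half-disks. Composing with it and adding $(c_j'-c_j)(e^{\alpha_js}-e^{-\alpha_js})e_j$ on $U_j$ identifies $\cA(t,c)$ with $\cA(t',c')$. By \eqref{poincare}, this changes $E$ by $o(1)$, uniformly on its sublevel sets.
\end{proof}

From now on $x\in\cA(t,c)$ is the minimizer given by this proposition.

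\begin{lemma}\label{areamin}
The map $x$ is conformal. It minimizes area in the following sense: if $\tilde x:\Sigma_t\to\R^3$ is locally Lipschitz, maps each $I_j$ into $D_j$, and equals $x$ outside a compact set $K$, then $\area(\tilde x|_K)\geqslant\area(x|_K)$.
\end{lemma}

\begin{proof}
Assume first that $\tilde x$ is smooth. Let $\fg$ be a smooth conformal structure on $H$ that is the standard one outside $K$. We claim that
\begin{equation}\label{principle}
\Dir_\fg(\tilde x;K)\geqslant\Dir(x;K).
\end{equation}
By uniformization there is a conformal diffeomorphism $\Psi$ from $H$ onto $(H,\fg)$, smooth up to the boundary, such that $t'=\Psi^{-1}(t)\in T$. Near $t_j'$ it is holomorphic and preserves the boundary. So $\zeta\circ\Psi=\zeta'+\sigma_j+\rmO(e^{-s'})$ with $\sigma_j\in\R$, and similarly for the derivatives.

Set $c_j'=c_je^{\alpha_j\sigma_j}$. Then $m_j\circ\Psi-m_j'=\rmO(e^{-(1-\alpha_j)s'})$, which decays because $\alpha_j<1$. Hence $\tilde x\circ\Psi$ belongs to $\cA(t',c')$ and satisfies the hypotheses of lemma \ref{limit}. That lemma gives
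$$\Dir_\fg(\tilde x;K)-\Dir(x;K)=E(\tilde x\circ\Psi)-E(x)\geqslant0,$$
which proves the claim.

Take $\tilde x=x$ and $\fg=|\rmd z+\epsilon\mu\,\rmd\bar z|^2$, where $\mu$ is smooth with compact support in the interior. Differentiating at $\epsilon=0$ gives $\re\int\mu\,(x_z\cdot x_z)=0$ for all $\mu$. So $x$ is conformal.

Next let $\fg$ be the conformal class of $\tilde x^*\langle\cdot,\cdot\rangle+\epsilon\fg_0$, where $\fg_0$ is a smooth conformal metric on $H$. It is standard outside $K$, since $x$ is conformal. The integral $\Dir_\fg(\tilde x;K)$ is at most the area of $K$ for this metric, and this area tends to $\area(\tilde x|_K)$ as $\epsilon\to0$. So \eqref{principle} gives the result for smooth maps.

In general, $\tilde x-x$ is an $H^1$-limit of smooth elements of $V$ supported in a fixed compact set, by reflection and mollification. Area is continuous for this convergence.
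\end{proof}

By \eqref{decay}, for large $s$ the map $x$ is a complete immersion of $U_j$, its normal tends to a vertical vector, $x_3$ is bounded, and $\arg h$ increases with $\theta$ from $0$ to $\pi\alpha_j$. The series for $v_j$ show that $\omega\sim\text{const}\cdot z_j^{-1-\alpha_j}\rmd z_j$ and $2g\omega\sim i\frac{A_j}\pi\rmd z_j/z_j$. Thus the ends are helicoidal, of parameters $(A_j,\alpha_j)$.

The $j$-th end stays at bounded distance from a sector of the plane spanned by $u_j$ and $u_{j+1}$, and this plane contains no other $u_l$. Consequently:
\begin{equation}\label{far}
x^{-1}(D_l)\text{ coincides with }I_l\text{ outside a compact set, for every }l.
\end{equation}

\subsection{Absence of branch points}

\begin{lemma}\label{noarc}
No arc in the interior of $\Sigma_t$ is mapped into one of the lines.
\end{lemma}

\begin{proof}
Assume that an arc is mapped into $D_j$, and take $D_j$ as the $x_1$-axis. The harmonic function $x_3$ is not constant, since $u$ is generic. Its zero set is locally a finite union of regular analytic curves, also at the boundary by reflection.

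We prolong a piece of the arc analytically in this set, in both directions, stopping if we reach the boundary. The function $x_2$ vanishes along the resulting curve by analyticity. By \eqref{far} the curve stays in a compact set. So either it contains a loop, or it has two endpoints on the boundary; these lie on $I_j$, because the lines are disjoint. In both cases we obtain a relatively compact region on whose boundary $x_3=0$. This contradicts the maximum principle.
\end{proof}

\begin{lemma}\label{boundary}
The map $x$ has no branch point on the boundary.
\end{lemma}

\begin{proof}
Assume that $z=0$ is a branch point on $I_j$, and extend $x$ by reflection. We can choose orthonormal coordinates in $\R^3$ with $D_j$ as the $x_1$-axis, and a coordinate $z=\rho e^{i\theta}$ that is real on the boundary, such that for some $m\geqslant2$
$$x_1=\re z^m,\qquad x_2=\im z^m+\rmO(\rho^{m+1}),\qquad x_3=\rmO(\rho^{m+1}).$$
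We apply the implicit function theorem after dividing by $\rho^m$. It gives a unique $z^*=e^{2i\pi/m}z(1+\rmO(\rho))$, analytic in $(\rho,\theta)$, at which $(x_1,x_2)$ takes the same value as at $z$. If $m=2$, then $z^*=-z$ for real $z$. We set $\Delta=x_3(z^*)-x_3(z)$.

Suppose that $\Delta\equiv0$. If $m\geqslant3$, the points $z^*$ with $z>0$ form an interior arc mapped into $D_j$. If $m=2$, the map $z\mapsto z^*$ is holomorphic because $x$ is conformal, so $z^*=-z$ everywhere. Then $x(i\rho)=x(-i\rho)$ is fixed by the half-turn about $D_j$, so it lies on $D_j$. Both cases contradict lemma \ref{noarc}.

Hence $\Delta=\rho^k(Y(\theta)+\rmO(\rho))$ with $k>m$ and $Y\not\equiv0$. Locally $\Delta$ is the difference of two solutions of the minimal surface equation in $(x_1,x_2)$, whose gradients are $\rmO(\rho)$. So, in the coordinates $(\ln\rho,\theta)$, it satisfies $\operatorname{div}(M\nabla\Delta)=0$ with $M=\mathrm{Id}+\rmO(\rho)$ analytic in $(\rho,\theta)$. The leading term gives $Y''+k^2Y=0$.

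The zeros of $Y$ are therefore simple and $\pi/k$ apart. Each of them is the initial direction of an arc $\Gamma$ on which $\Delta=0$. The arc $\Gamma$ and its image $\Gamma^*$ under $z\mapsto z^*$ have the same image under $x$, and the two sheets are transverse along it. If $m\geqslant3$, then $\pi/k<\pi-2\pi/m$, so we can choose $\Gamma$ and $\Gamma^*$ in the upper half-plane. If $m=2$, we take for $\Gamma$ and $\Gamma^*$ short segments of the positive and negative real axes.

We cut the domain along $\Gamma$ and $\Gamma^*$. We glue together, by $z\mapsto z^*$, the two sides that face the sector between them. If $m\geqslant3$, we then glue together the two other sides. Each gluing identifies two adjacent boundary arcs, so the result is again a disk. It is bi-Lipschitz equivalent to the original one by a map that is the identity outside a small neighbourhood of $0$.

Then $x$ induces a competitor for lemma \ref{areamin} with the same area. Along the first seam, two smooth pieces meet with distinct tangent planes, so the sum of their conormals is not zero. A deformation supported near an interior point of the seam therefore decreases the area. This contradicts lemma \ref{areamin}.
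\end{proof}

\begin{thm}\label{main}
Let $n\geqslant3$, and let $u^0$ be a generic $n$-tuple of directions satisfying the Jenkins--Serrin condition. Then $u^0$ has a neighbourhood $\cU$ with the following property. For any pairwise disjoint oriented lines $D_1,\dots,D_n$ with directions in $\cU$, there exist $t$ and a conformal minimal immersion $x:\Sigma_t\to\R^3$ bounded by these lines, with helicoidal ends of parameters $(A_j,\alpha_j)$, hence of angles less than $\pi$. It has no singular point, in the interior or on the boundary, and it minimizes area in the sense of lemma \ref{areamin}.
\end{thm}

\begin{proof}
Only interior branch points remain to be excluded. By lemma \ref{boundary}, $x$ maps $I_j$ diffeomorphically onto $D_j$. Remove from each $U_j$ the region $\{s>s_j\}$, where $1\ll s_1\ll\dots\ll s_n$. This leaves a compact disk $\Sigma'$, outside which $x$ is an immersion.

The images of the arcs $\{s=s_j\}$ are embedded, since $\arg h$ is monotonic on them. They are pairwise disjoint by the choice of the $s_j$, and by \eqref{far} they meet the lines only at their endpoints. So $x$ maps $\partial\Sigma'$ homeomorphically onto a piecewise analytic Jordan curve.

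By lemma \ref{areamin}, $x|_{\Sigma'}$ has least area among Lipschitz maps with the same boundary values. It then has least area among all disks spanning this curve. Indeed, a Douglas--Rad\'o solution can be restricted to a slightly smaller disk and joined to $x|_{\partial\Sigma'}$ by a Lipschitz annulus of arbitrarily small area. By the theorem of Osserman, Alt and Gulliver \cite{osserman,alt,gulliver}, a conformal harmonic disk of least area spanning a rectifiable Jordan curve in $\R^3$ has no interior branch point.
\end{proof}

Lemma \ref{examples} now gives the following.

\begin{cor}
The conclusion of theorem \ref{main} holds for any three lines in generic position. For every $n\geqslant4$, it holds for all pairwise disjoint lines whose directions lie in a certain nonempty open set. For $n=4$ this set contains all generic directions with $\alpha_1+\alpha_3=\alpha_2+\alpha_4$.
\end{cor}

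\section{Classification of the disks bounded by three lines}

We now take $n=3$ and $t=(0,1,\infty)$, and we write $\Sigma=\Sigma_t$. The lines are in generic position. As in \cite{daniel}, we set
$$(\alpha_0,\gamma_0,\beta_0)=(\alpha_1,\alpha_2,\alpha_3),\qquad(A,C,B)=(A_1,A_2,A_3),$$
and $\varepsilon_0$ is the sign of $\det(u_1,u_2,u_3)$. We fix $\alpha\in\alpha_0+2\Z$, $\beta\in\beta_0+2\Z$ and $\gamma\in\gamma_0+2\Z$. By a \emph{disk} we mean a conformal minimal immersion of $\Sigma$, without singular point, bounded by the lines with helicoidal ends of parameters $(A,\alpha)$, $(C,\gamma)$, $(B,\beta)$ at $0$, $1$, $\infty$.

\subsection{Riemann's spinors}

We use the adapted coordinates of the end at $0$. The spinor $k=(k_1,k_2)$ of a disk is defined up to sign by
$$g=k_2/k_1,\qquad\omega=z^{-2}(z-1)^{-2}k_1^2\,\rmd z.$$
It is holomorphic and does not vanish on $\Sigma$. Rotations of $\R^3$ act on it by matrices of $\mathrm{SU}_2(\C)$.

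We recall two results of \cite{daniel}. First (proposition 9), we have
\begin{equation}\label{K}
\alpha_0+\beta_0+\gamma_0>1,\qquad|\alpha_0+\beta_0-\gamma_0|<1,
\end{equation}
together with the permuted inequalities. For given directions, $(A,B,C)$ can take any value in $(\R^*)^3$. It follows from \eqref{K} that the number $\Pi$ defined by \eqref{Pi} is not zero.

Second, let $\sigma_1\sim1$ and $\sigma_2\sim z^\alpha$ be the Frobenius solutions at $0$ of
$$\sigma''+\Big(\frac{1-\alpha}z+\frac{1-\gamma}{z-1}\Big)\sigma'+\frac{(1-\alpha-\gamma)^2-\beta^2}{4z(z-1)}\sigma=0.$$
For $(a,b,c)\in\R^3$, set
$$K_j=z^{\frac{1-\alpha}2}(1-z)^{\frac{1-\gamma}2}\big((a+bz)\sigma_j+cz(1-z)\sigma_j'\big),$$
$$p=a+\frac\alpha2c,\qquad q=b+\frac{1-\alpha-\gamma}2c,\qquad r=-a-b+\frac\gamma2c.$$
By proposition 31, lemma 32 and theorem 33 of \cite{daniel}, there are $\lambda,\mu\in\C^*$ and $\varepsilon=\pm1$, depending only on $\alpha,\beta,\gamma,\varepsilon_0$, with the following property. The spinor
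$$k^{a,b,c}=(\lambda^{-1}K_1,\mu K_2)$$
defines, up to a translation, a disk with possibly a singular point if and only if $(p,q,r)$ satisfies \eqref{system}. Two solutions give the same map if and only if they are equal or opposite. If $\alpha,\beta,\gamma\in(0,1)$, then $\varepsilon=\varepsilon_0$.

\begin{lemma}\label{singular}
A real solution of \eqref{system} gives an immersion if and only if $p+q+r\neq0$.
\end{lemma}

\begin{proof}
We have $p+q+r=c/2$. At every point of $\Sigma$, the vectors $(\sigma_1,\sigma_2)$ and $(\sigma_1',\sigma_2')$ are linearly independent. So $k^{a,b,c}$ vanishes nowhere if $c\neq0$. If $c=0$, then \eqref{system} shows that $a=p$, $b=q$ and $a+b=-r$ are nonzero. Hence $k^{a,b,c}$ vanishes at the point $-a/b$ of $\Sigma$.
\end{proof}

\begin{thm}\label{classification}
Every disk has a spinor of the form $k^{a,b,c}$. The disks are in bijection with the real solutions of \eqref{system} such that $p+q+r\neq0$, taken up to sign.
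\end{thm}

\begin{proof}
We keep the directions and $\alpha,\beta,\gamma$ fixed, and we let $(A,B,C)$ range over $(\R^*)^3$. Let $W$ be the real vector space spanned by the spinors of all the corresponding disks.

Consider one of the three boundary arcs, and rotate $\R^3$ so that its line is oriented by $(-1,0,0)$. Along the arc, the derivative of an immersed disk is a positive multiple of this vector. This means that $\re(k_2^2-k_1^2)=|k_1|^2+|k_2|^2$. Therefore, after the rotation, every element of $W$ takes its values in $i\R\times\R$ on the arc.

Next consider an end, in its adapted coordinates. By \eqref{asymptotics}, the two components of the spinor of a disk are equivalent to nonzero multiples of
$$z^{\frac{1\mp\alpha}2}\text{ at }0,\qquad(z-1)^{\frac{1\mp\gamma}2}\text{ at }1,\qquad z^{\frac{3\pm\beta}2}\text{ at }\infty.$$
The components of any element of $W$ are thus dominated by these powers.

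Fix the spinor $k$ of a disk, and let $\tilde k\in W$. The determinant $\det(k,\tilde k)$ is invariant under $\mathrm{SU}_2(\C)$. So it is purely imaginary on the boundary, and it is $\rmO(z)$ at $0$, $\rmO(z-1)$ at $1$ and $\rmO(z^3)$ at $\infty$. By Schwarz reflection,
$$\det(k,\tilde k)=iz(z-1)(l_0+l_1z),\qquad l_0,l_1\in\R.$$
If $l_0=l_1=0$, then $\tilde k=\chi k$, where $\chi$ is holomorphic on $\Sigma$ because $k$ does not vanish. The function $\chi$ is real on the boundary and bounded at the ends, so it is a real constant. The linear map $\tilde k\mapsto(l_0,l_1)$ therefore has kernel $\R k$, and $\dim W\leqslant3$.

The map $(a,b,c)\mapsto k^{a,b,c}$ is linear and injective. When $c$ and the three left-hand sides of \eqref{system} are nonzero, $k^{a,b,c}$ is the spinor of a disk for suitable $(A,B,C)$, so it belongs to $W$. Such triples form a nonempty open set, and so they span $\R^3$. Hence $W=\{k^{a,b,c}\}$. The second assertion follows from the result recalled above and from lemma \ref{singular}.
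\end{proof}

\subsection{The number of disks}

Let $N$ be the number of disks. We say that $(A,B,C)$ is \emph{exceptional} if $\varepsilon A\alpha$, $\varepsilon B\beta$, $\varepsilon C\gamma$ are positive and one of their square roots is the sum of the other two. This happens exactly when \eqref{system} has a real solution with $p+q+r=0$. That solution is then unique up to sign.

\begin{thm}\label{count}
\begin{enumerate}
\item[1.] If $\Pi<0$, then $N\geqslant1$ for all nonexceptional $(A,B,C)$, and $N\in\{1,3\}$ for almost all $(A,B,C)$.
\item[2.] If $\Pi>0$, then $N=0$ on a nonempty open set of triples $(A,B,C)$, and $N\in\{0,2,4\}$ for almost all $(A,B,C)$.
\item[3.] If $\alpha,\beta,\gamma\in(0,1)$, then $1\leqslant N\leqslant3$. If $\varepsilon_0A$, $\varepsilon_0B$, $\varepsilon_0C$ are negative, then $N=1$. If they are positive, then $N=2$ in the exceptional case and $N=3$ otherwise.
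\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi(p,q,r)$ be the triple of left-hand sides of \eqref{system}. We count solutions up to sign. Since $\Pi\neq0$, the map $\Phi$ vanishes only at the origin of $\C^3$. By B\'ezout's theorem, a nonzero value has four complex preimages, counted with multiplicity. Moreover $\Phi$ induces a proper map from $(\R^3\setminus\{0\})/\pm1$ to $\R^3\setminus\{0\}$.

The preimages of $(\alpha^2,\beta^2,\gamma^2)$ are
$$\frac{(\alpha,\pm\beta,\pm\gamma)}{\sqrt{1-\tau^2}},\qquad\tau=\alpha\pm\beta\pm\gamma.$$
They are distinct, hence simple. Let $\nu$ be the number of real ones, that is, the number of choices of signs with $|\tau|<1$. The degree modulo $2$ of the proper map is $\nu$, and $\nu$ is odd if and only if $\Pi<0$. With Sard's theorem and theorem \ref{classification}, this proves assertion 1 and the second half of assertion 2.

Assume that $\Pi>0$. The set $\Phi(\R^3)$ is closed, so it suffices to find one point outside it. We have $\nu\neq4$, since otherwise $|\alpha|+|\beta|+|\gamma|<1$, against \eqref{K}. If $\nu=0$, the point $(\alpha^2,\beta^2,\gamma^2)$ is not in $\Phi(\R^3)$.

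If $\nu=2$, we may assume by the symmetry of $\Phi$ that $|\alpha|\geqslant|\beta|\geqslant|\gamma|$. Ordering the four values of $|\tau|$, we get
$$|\alpha|+|\beta|-|\gamma|>1>|\alpha|-|\beta|+|\gamma|.$$
So $|1\pm\alpha\pm\beta|>|\gamma|$ for all signs. A real solution of $\Phi=(0,0,-1)$ would satisfy $r=(1\pm\alpha\pm\beta)(p+q+r)$ and $r^2<\gamma^2(p+q+r)^2$, which is impossible. This proves assertion 2.

Finally let $\alpha,\beta,\gamma\in(0,1)$. Then $\nu=3$ by \eqref{K}, so $\Phi(\R^3)=\R^3$. Since $\Phi(ip,iq,ir)=-\Phi(p,q,r)$, two opposite values have at most four real preimages in total. Hence each nonzero value has between one and three.

Let $\phi_1,\phi_2,\phi_3$ be positive. The function
$$y\mapsto\sqrt{\phi_1+\alpha^2y^2}+\sqrt{\phi_2+\beta^2y^2}-\sqrt{\phi_3+\gamma^2y^2}-y$$
changes sign on $\R$, because $|\alpha+\beta-\gamma|<1$. As in the proof of corollary 34 of \cite{daniel}, a zero gives a real preimage of $(\phi_1,\phi_2,\phi_3)$, with signs $(+,+,-)$. Moving the minus sign gives two more, and the three are distinct up to sign. So this value has exactly three real preimages, and its opposite has exactly one. Assertion 3 now follows from theorem \ref{classification}, since one preimage is discarded in the exceptional case and none otherwise.
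\end{proof}

In particular, when the angles are less than $\pi$ and $\varepsilon_0A$, $\varepsilon_0B$, $\varepsilon_0C$ are negative, the only disk is the area-minimizing one of theorem \ref{main}.

\begin{cor}\label{infinite}
Any three lines in generic position bound infinitely many immersed minimal disks with helicoidal ends.
\end{cor}

\begin{proof}
There are infinitely many $\beta\in\beta_0+2\Z$ and $\gamma\in\gamma_0+2\Z$ with $|\beta|>1$, $|\gamma|>1$ and $B\beta C\gamma<0$. For each such pair, choose $\alpha\in\alpha_0+2\Z$ with $\big|\alpha-|\beta|-|\gamma|\big|<1$; equality cannot occur, since $\Pi\neq0$. The three other numbers $\alpha\pm|\beta|\pm|\gamma|$ exceed $1$, so $\Pi<0$. The triple $(A,B,C)$ is not exceptional, and theorem \ref{count} gives a disk with these angles.
\end{proof}

\end{document}
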